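\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\def\tr{{\mathrm{tr}}}
\def\diag{{\mathrm{diag}}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\gln{GL(n,\mathbb{C})}
\def\1{{\mbox{\boldmath $1$}}}
\def\C{{\mathcal C}}
\def\cn{{\mathcal N}}
\def\ri{{\mathrm i}}
\def\lm{\lambda}
\def\trl{\triangleright}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf A short proof of the cross section theorem for the
Poisson-Lie Kazhdan-Kostant-Sternberg reduction}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
Feh\'er and Klim\v c\'\i k obtained the trigonometric Ruijsenaars-Schneider
model from the Heisenberg double of $U(n)$ by finding an explicit global cross
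section of the gauge orbits. We give a short, elementary proof of their theorem.
The moment map value is a ratio of two bidiagonal matrices, which shows that the
points of the cross section solve the constraint. Every other solution is gauge
equivalent to one of them because two Gram matrices coincide. The Lax matrix and
the Hamiltonian of the model follow from the same two observations.
\end{abstract}

\newpage

\section{Introduction}
\sloppy \raggedbottom

Many integrable particle systems are projections of free motion on a larger
space. This point of view goes back to Olshanetsky and Perelomov \cite{OP} and to
Kazhdan, Kostant and Sternberg \cite{KKS}, who obtained the Sutherland model by
symplectic reduction of $T^*U(n)$. Its relativistic counterpart, the
trigonometric Ruijsenaars-Schneider model \cite{RS}, was derived in the same
spirit by Feh\'er and Klim\v c\'\i k \cite{FK}. They replaced the cotangent bundle
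by the Heisenberg double of $U(n)$ and fixed a group valued moment map at the
upper-triangular $n\times n$ matrix $\nu=\nu(x)$ with entries
\be
\nu_{kk}=1,\qquad \nu_{kl}=(1-e^{-x})e^{(l-k)x/2}\quad (k<l).
\label{nu}\ee
The coupling constant $x$ is an arbitrary non-zero real number.

\medskip

\noindent
Their derivation rests on Theorem 1 of \cite{FK}, which describes all solutions of
the moment map constraint and gives an explicit representative of each gauge
orbit. The original proof fixes the gauge, characterizes $\nu$ by computing a
chain of principal minors, and then solves a triangular system of equations. The
theorem was strengthened in \cite{FK2}, and the reduction was extended to other
compact groups in \cite{F1,F2} and to particles with spin in \cite{FFM}.

\medskip

\noindent
In this paper we prove the theorem without solving the constraint for a triangular
matrix. We use two observations. The first is that
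\be
\nu=(\1_n-\lm E)^{-1}(\1_n-\lm^{-1}E),\qquad \lm:=e^{x/2},
\label{frac}\ee
where $E$ is the shift matrix, $E_{kl}=\delta_{k+1,l}$. This supplies one solution
for each admissible configuration of particle positions. The second is that every
solution gives a basis of $\bC^n$ whose Gram matrix, after rescaling the basis
vectors, depends only on the positions. Two bases with the same Gram matrix differ
by a unitary matrix, and this matrix is the required gauge transformation.

\medskip

\noindent
Both observations have precedents. Rank one commutation relations for Lax matrices
of Cauchy type are due to Ruijsenaars \cite{R}, and they have been used to solve
moment map constraints in \cite{FK1,AKO,FFM}, among other places. Ratios of
bidiagonal matrices like (\ref{frac}) were studied in linear systems theory by
Mullhaupt and Riedel \cite{MR}. Our contribution is the short route to the theorem
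that results from combining these ideas. Precise attributions are given in
Section 5.

\medskip

\noindent
Section 2 fixes the notation. In Section 3 we state the theorem and recover the
Ruijsenaars-Schneider model from it. The proof is in Section 4, and it uses only
the definitions and linear algebra. Section 5 compares it with earlier arguments.

\section{Free motion on the Heisenberg double of $U(n)$}

Let $B$ be the group of complex upper-triangular $n\times n$ matrices with positive
diagonal entries, and let $A\subset B$ and $\bT_n\subset U(n)$ be the subgroups of
diagonal matrices. By the Gram-Schmidt process, each $K\in\gln$ factorizes uniquely
in each of the forms
\be
K=b_Lg_R^{-1}=g_Lb_R^{-1},\qquad b_L,b_R\in B,\quad g_L,g_R\in U(n).
\label{Iw}\ee
As in \cite{FK}, we write $\Lambda_{L,R}(K):=b_{L,R}$ and $\Xi_{L,R}(K):=g_{L,R}$.
The Heisenberg double \cite{ST} is the real manifold $\gln$ with the symplectic
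form \cite{AM}
\be
\omega_+=\frac12\Im\tr(db_Lb_L^{-1}\wedge dg_Lg_L^{-1})
+\frac12\Im\tr(db_Rb_R^{-1}\wedge dg_Rg_R^{-1}).
\label{omega}\ee
Free motion is generated by the spectral invariants of the Lax matrix
\be
L(K):=(K^\dagger K)^{-1}.
\label{L}\ee
Its symmetry is the quasi-adjoint action of $U(n)$ introduced in \cite{K}. This
action and its Poisson-Lie moment map $\Lambda:\gln\to B$ are
\be
g\trl K:=gK\,\Xi_R(g\Lambda_L(K)),\qquad \Lambda(K):=\Lambda_L(K)\Lambda_R(K).
\label{act}\ee

\section{The reduction}

The reduced phase space is the set of solutions of the constraint
\be
\Lambda(K)=\nu,\qquad K\in\gln,
\label{con}\ee
divided by the quasi-adjoint action of the gauge group
\be
G_x:=\{g\in U(n)\,\vert\, g\nu\nu^\dagger g^{-1}=\nu\nu^\dagger\}.
\ee
An element $T=\diag(T_1,\ldots,T_n)$ of $\bT_n$ is called regular if the $T_k$ are
distinct. The regular elements of the Weyl alcove form the set
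\be
\C:=\{\diag(e^{2\ri q_1},\ldots,e^{2\ri q_n})\,\vert\,\pi>q_1>\cdots>q_n\geq0\}.
\ee
All we need to know about $\C$ is that it contains exactly one rearrangement of each
regular $T$. For regular $T$, let $\cn(T)$ be the upper-triangular matrix with unit
diagonal and
\be
\cn(T)_{kl}=\prod_{j=k}^{l-1}\frac{\lm T_l-\lm^{-1}T_{j+1}}{T_l-T_j}\qquad (k<l).
\label{N}\ee
This is the matrix of \cite{FK}, whose product index is $m=j-k+1$.

\medskip

\noindent {\bf Theorem 1} (Feh\'er and Klim\v c\'\i k).
\emph{Let $x$ be real and non-zero. A matrix $K\in\gln$ satisfies (\ref{con}) if and
only if
\be
K=g\trl(\cn(T)aT^{-1})\quad\hbox{for some}\quad T\in\C,\ a\in A,\ g\in G_x.
\ee
Distinct points of the slice $S:=\{\cn(T)aT^{-1}\,\vert\,T\in\C,\ a\in A\}$ are not
related by any element of $U(n)$, and in particular not by any element of $G_x$.
Only scalar matrices fix a point of $S$.}

\medskip

\noindent
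The proof is given in Section 4. It involves the Cauchy matrix $C(T)$, defined for
every $T\in\bT_n$ by
\be
C(T)_{kl}:=\frac{1-e^{-x}}{T_kT_l^{-1}-e^{-x}}.
\label{C}\ee
The denominators do not vanish, since $e^{-x}$ is not on the unit circle. As a
by-product we shall also prove the following formula, which is not needed for
Theorem 1.

\medskip

\noindent {\bf Proposition 1.}
\emph{For regular $T$ one has $(\cn(T)^\dagger\cn(T))^{-1}=FC(T)F^\dagger$, where
\be
F=\diag(f_1,\ldots,f_n),\qquad
f_k=\prod_{m>k}\frac{\lm T_k-\lm^{-1}T_m}{T_k-T_m}.
\label{f}\ee}

\noindent
Let us show how these statements yield the Ruijsenaars-Schneider model. Put
\be
V_{km}:=\left\vert\frac{\lm T_k-\lm^{-1}T_m}{T_k-T_m}\right\vert^2
=1+\frac{\sinh^2\frac x2}{\sin^2(q_k-q_m)}\qquad(k\neq m),
\ee
and use the parametrization of \cite{FK}, $a=\diag(e^{\zeta_1},\ldots,e^{\zeta_n})$
with
\be
\zeta_k=-\frac{p_k}{2}-\frac14\sum_{m<k}\ln V_{km}+\frac14\sum_{m>k}\ln V_{km},
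\qquad p_k\in\bR.
\label{zeta}\ee
At the point $K=\cn(T)aT^{-1}$ we have $b_L=\cn(T)a$, $b_R=Tb_L^{-1}T^{-1}$ and
$g_R=g_L^{-1}=T$. Only diagonal entries contribute to (\ref{omega}), and so
\be
\omega_+\vert_S=-2\sum_k d\zeta_k\wedge dq_k=\sum_k dp_k\wedge dq_k.
\ee
The logarithms drop out because $d\ln V_{km}\wedge d(q_k-q_m)=0$.

\medskip

\noindent
By Proposition 1, at the same point $L(K)=DC(T)D^\dagger$ with $D:=Ta^{-1}F$. From
(\ref{C})--(\ref{zeta}) we read off
\be
\vert D_{kk}\vert^2=e^{p_k}\prod_{m\neq k}V_{km}^{1/2},\qquad
C(T)_{kl}=\frac{e^{-\ri(q_k-q_l)}\sinh\frac x2}{\sinh(\frac x2+\ri q_k-\ri q_l)}.
\ee
Hence $L(K)$ is conjugate, by an element of $\bT_n$, to the Ruijsenaars-Schneider
Lax matrix
\be
\mathbf L_{kl}=\frac{e^{(p_k+p_l)/2}\sinh\frac x2}{\sinh(\frac x2+\ri q_k-\ri q_l)}
\prod_{m\neq k}V_{km}^{1/4}\prod_{m\neq l}V_{lm}^{1/4}.
\ee
Taking determinants in Proposition 1 gives $\det C(T)=\prod_{k<m}V_{km}^{-1}$, for
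any number of particles. Deleting row $k$ and column $k$ of $C(T)$ amounts to
deleting particle $k$, so Cramer's rule gives $(C(T)^{-1})_{kk}=\prod_{m\neq k}V_{km}$.
Since $C(T)_{kk}=1$, we arrive at the Ruijsenaars-Schneider Hamiltonian
\be
\frac12\tr\left(L(K)+L(K)^{-1}\right)
=\sum_{k=1}^n(\cosh p_k)\prod_{m\neq k}V_{km}^{1/2}.
\ee

\section{The proof of Theorem 1}

We need three lemmas. The first one restates the definitions in terms of the matrix
\be
X(K):=bub^{-1},\qquad\hbox{where}\quad K=bu^{-1},\quad b\in B,\quad u\in U(n).
\ee

\noindent {\bf Lemma 1.}
\emph{The constraint (\ref{con}) is equivalent to $X(K)X(K)^\dagger=\nu\nu^\dagger$.
If $g\in U(n)$ and $gb=b'h$ with $b'\in B$, $h\in U(n)$, then
\be
g\trl(bu^{-1})=b'(huh^{-1})^{-1},\qquad X(g\trl K)=gX(K)g^{-1}.
\label{rule}\ee}

\noindent {\bf Proof.}
By (\ref{Iw}), $X(K)=b_LK^{-1}=\Lambda(K)g_L^{-1}$. As this factorization is unique,
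$\Lambda(K)=\nu$ holds precisely when $\nu^{-1}X(K)$ is unitary. This is the first
claim. Next, $\Xi_R(gb)=h^{-1}$, so $g\trl K=gbu^{-1}h^{-1}=b'(huh^{-1})^{-1}$.
Therefore $X(g\trl K)=(b'h)u(b'h)^{-1}=gX(K)g^{-1}$. \emph{Q.E.D.}

\medskip

\noindent {\bf Lemma 2.}
\emph{Let $v\in\bC^n$ be the column vector with components $v_k=\lm^{n-k}$. Then
\be
\nu\nu^\dagger=e^{-x}\1_n+(1-e^{-x})vv^\dagger,
\label{rank}\ee
and for every regular $T\in\bT_n$
\be
\cn(T)\,T\,\cn(T)^{-1}=\nu T.
\label{eig}\ee}

\noindent {\bf Proof.}
Put $P:=\1_n-\lm E$ and $Q:=\1_n-\lm^{-1}E$, and let $e_n$ be the last standard basis
vector. The finite sum $P^{-1}=\sum_{j\geq0}\lm^jE^j$ shows that $\nu=P^{-1}Q$ and
$v=P^{-1}e_n$. In the combination
\be
QQ^\dagger-\lm^{-2}PP^\dagger=(1-\lm^{-2})(\1_n-EE^\dagger)=(1-\lm^{-2})e_ne_n^\dagger
\ee
the terms linear in $E$ and $E^\dagger$ have cancelled. Multiplying by $P^{-1}$ on the
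left and by $(P^{-1})^\dagger$ on the right gives (\ref{rank}).

Equation (\ref{eig}) says that $P\cn T=QT\cn$, where $\cn=\cn(T)$. Both sides are
upper-triangular with diagonal $T$. For $k<l$, their $(k,l)$ entries agree if
\be
(T_l-T_k)\,\cn_{kl}=(\lm T_l-\lm^{-1}T_{k+1})\,\cn_{k+1,l},
\label{rec}\ee
and this is (\ref{N}) with the factor $j=k$ split off. \emph{Q.E.D.}

\medskip

\noindent {\bf Lemma 3.}
\emph{Let $T\in\bT_n$ and $Y\in\gln$, and suppose that $X:=YTY^{-1}$ satisfies
$XX^\dagger=\nu\nu^\dagger$. Put $w:=Y^{-1}v$ and $W:=\diag(w_1,\ldots,w_n)$. Then $T$
is regular, $W$ and $C(T)$ are invertible, and
\be
(YW)^\dagger(YW)=C(T)^{-1}.
\label{gram}\ee}

\noindent {\bf Proof.}
Put $M:=(Y^\dagger Y)^{-1}$. Insert (\ref{rank}) into $XX^\dagger=\nu\nu^\dagger$, and
multiply by $Y^{-1}$ on the left and by $(Y^{-1})^\dagger$ on the right. The result is
\be
TMT^{-1}-e^{-x}M=(1-e^{-x})ww^\dagger.
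\label{stein}\ee
Entry by entry, this says that $M=WC(T)W^\dagger$. Since $M$ is invertible, so are $W$
and $C(T)$, and (\ref{gram}) follows. If two of the $T_k$ were equal, then $C(T)$ would
have two equal rows. \emph{Q.E.D.}

\medskip

\noindent {\bf Proof of Theorem 1.}
Let $K_0=\cn(T)aT^{-1}\in S$ and $g\in U(n)$. Since $a$ commutes with $T$,
equations (\ref{eig}) and (\ref{rule}) give $X(g\trl K_0)=g\nu Tg^{-1}$. By Lemma 1,
\be
g\trl K_0\ \hbox{ satisfies (\ref{con})}\quad\Longleftrightarrow\quad g\in G_x.
\label{iff}\ee

\noindent
Now let $K=bu^{-1}$ be any solution of (\ref{con}). Write $u=hTh^{-1}$ with $h\in U(n)$
and $T\in\bT_n$. By Lemma 1, the matrix $Y=bh$ meets the hypothesis of Lemma 3. Thus
$T$ is regular, and by permuting the columns of $h$ we may assume that $T\in\C$. By
(\ref{eig}), the matrix $Y=\cn(T)$ meets the hypothesis too, with the same $T$. The
right-hand side of (\ref{gram}) is the same in both cases. Hence there are invertible
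diagonal matrices $W$ and $W_0$ such that $bhW$ and $\cn(T)W_0$ have equal Gram
matrices, that is,
\be
bhW=g\,\cn(T)W_0\qquad\hbox{for some } g\in U(n).
\ee
Write $W_0W^{-1}=a\tau$ with $a\in A$, $\tau\in\bT_n$, and replace $h$ by $h\tau^{-1}$,
which does not change $hTh^{-1}$. Then $g\,\cn(T)a=bh$, and (\ref{rule}) gives
$g\trl(\cn(T)aT^{-1})=bu^{-1}=K$. By (\ref{iff}), $g\in G_x$.

\medskip

\noindent
Finally, suppose that $g\in U(n)$ maps $\cn(T)aT^{-1}\in S$ to $\cn(T')a'T'^{-1}\in S$.
By (\ref{rule}) and the uniqueness of (\ref{Iw}), there is $h\in U(n)$ with
\be
g\,\cn(T)a=\cn(T')a'h,\qquad hTh^{-1}=T'.
\ee
As $T,T'\in\C$, the second equation forces $T'=T$ and $h\in\bT_n$. The first one then
reads $g=\cn(T)(a'ha^{-1})\cn(T)^{-1}$. The eigenvalues of $g$ have modulus one, so
$a'=a$ and the two points coincide. Moreover, $g=\cn(T)h\,\cn(T)^{-1}$ is unitary and
triangular, hence diagonal. By (\ref{eig}) it commutes with $\nu T$, whose entries
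above the diagonal are all non-zero. Thus $g$ is a scalar matrix. \emph{Q.E.D.}

\medskip

\noindent {\bf Proof of Proposition 1.}
By Lemma 3 with $Y=\cn(T)$, it suffices to show that $w=\cn(T)^{-1}v$ has the
components $f_k$. The rational vector function $y(z):=(z\1_n-\nu T)^{-1}v$ solves the
bidiagonal system $(zP-QT)y=e_n$. Back substitution gives
\be
y_k(z)=\frac1{z-T_k}\prod_{m>k}\frac{\lm z-\lm^{-1}T_m}{z-T_m}.
\label{TM}\ee
By (\ref{eig}), we also have $y_k(z)=\sum_l\cn(T)_{kl}\,w_l/(z-T_l)$. Comparing the
residues at $z=T_k$ gives $w_k=f_k$. \emph{Q.E.D.}

\medskip

\noindent {\bf Remark.}
Formula (\ref{frac}) explains the shape of $\nu$. The function
$\phi(z)=(1-\lm^{-1}z)/(1-\lm z)$ has constant modulus $e^{-x/2}$ on the unit circle,
and $\nu=\phi(E)$. If $E$ were unitary, $\nu\nu^\dagger$ would equal $e^{-x}\1_n$. The
rank one term in (\ref{rank}) comes from the rank one defect $\1_n-EE^\dagger$ of the
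shift.

\section{Discussion and outlook}

We first compare Section 4 with the proof in \cite{FK}. The main step there is a
uniqueness lemma for $\nu$, proved by computing the principal minors of
$\nu\nu^\dagger$. It is applied after a gauge fixing lemma that makes a certain vector
non-negative, and the regularity of $T$ is then obtained by induction. None of these
steps occurs above. Their role is taken by the single equation (\ref{stein}). We also
avoid the formula for $\cn(T)^{-1}$, which is used in \cite{FK} to calculate the Lax
matrix. On the other hand, our Lemma 1 contains the equivariance property proved in
\cite{FK}, the recursion (\ref{rec}) is derived there from a system of sums, and the
last paragraph of our proof of Theorem 1 is a shortened form of the corresponding
argument there.

\medskip

\noindent
The closest precedent of Lemma 3 is the proof of Theorem 2 in \cite{FK1}. It treats
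the rational Ruijsenaars-Schneider model, and it deduces the regularity of the
positions and the non-vanishing of the $w_k$ from the invertibility of a Cauchy
matrix. Trigonometric equations of the type (\ref{stein}) are used in \cite{AKO} for
the holomorphic model, and in \cite{FFM} for the real spin model, on a phase space
extended by spin variables. Such an equation yields the Lax matrix. To get Theorem 1
from it directly, one would still have to check that this matrix is positive, find its
triangular factor, and return to the prescribed moment map value $\nu$. The comparison
with the known solution $\cn(T)$ makes all three steps unnecessary. It needs neither
the Cauchy determinant formula nor the inverse of $C(T)$, and it treats both signs of
$x$ at once.

\medskip

\noindent
For $x<0$, equation (\ref{rank}) says that $e^{x/2}\nu T$ and $\sqrt{1-e^x}\,v$ form a
triangular input normal pair in the sense of systems theory, up to reversing the order
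of the basis. Section 3 of \cite{MR} represents such pairs by bidiagonal fractions and
finds their eigenvectors by a two-term recursion. Lemma 2 is an instance of that
calculation. The comparison of Gram matrices is akin to Lemma 2.2 of \cite{MR}, by
which a similarity between stable, controllable input normal pairs is unitary. Up to
normalization and a rescaling of $z$, the functions (\ref{TM}) are the classical
Takenaka-Malmquist functions. To our knowledge, this link with the Poisson-Lie
reduction has not been noted before.

\medskip

\noindent
Theorem 1 identifies $S$ with the set of gauge orbits. The global manifold structure
of this set, which involves gluing along the wall $q_n=0$, is described in \cite{FK2}
and has not been discussed here. In the spin models of \cite{FFM} the right-hand side
of (\ref{stein}) has higher rank, and $T$ need no longer be regular. It would be
interesting to see whether the banded fractions of higher bandwidth in \cite{MR} give
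explicit slices in that setting.

\end{document}
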